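\documentclass[10pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title[Non-sofic beta expansions]{A short proof of Akiyama's theorem on non-sofic beta expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Akiyama showed that for $n\ge 4$ the positive root of $x^n-x-1$ is not a Parry
number. We give a short elementary proof for all these $n$, with no asymptotic
expansions and no machine computation. The last section treats roots of
$x^nF(x)-G(x)$.
\end{abstract}

\maketitle

\section{Beta expansions}

For a real base $\beta>1$, iteration of the map $x\mapsto \beta x \bmod 1$
attaches to each $x\in[0,1)$ its greedy digit sequence $d_\beta(x)$. As $x$
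increases to $1$, these sequences converge to a word
$d_\beta(1-0)=c_1c_2\dots$, the {\it expansion of one}. It is generated by
$$
x_0=1,\qquad c_k=\lceil \beta x_{k-1}\rceil-1,\qquad
x_k=\beta x_{k-1}-c_k\in(0,1],
$$
and therefore satisfies
\begin{equation}
\label{One}
1=\sum_{k=1}^{\infty}c_k\beta^{-k}.
\end{equation}
One calls $\beta$ a {\it Parry number} when this word is eventually periodic.
This is equivalent to the beta shift being sofic; see \cite{Parry} and
\cite[Section 1]{Akiyama} for background.

Every Pisot number is a Parry number \cite{Bertrand,Schmidt}. Every Parry number
is a Perron number, that is, an algebraic integer exceeding the moduli of its
other conjugates. Parry \cite{Parry} bounded these moduli by $2$, and Solomyak
\cite{Solomyak} by $(1+\sqrt5)/2$. Such bounds exclude no Perron number close to
$1$. The following theorem of Akiyama \cite[Theorem 1.1]{Akiyama} excludes a
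sequence of them tending to $1$.

\begin{theorem}
\label{Main}
For $n\ge 2$, denote by $\beta_n$ the positive root of $x^n-x-1$. The numbers
$\beta_2$ and $\beta_3$ are Parry numbers, and no $\beta_n$ with $n\ge 4$ is.
\end{theorem}

Powers of $\beta_n$ were later used by Hichri and Smyth \cite{HichriSmyth} to
show that non-Parry Perron numbers are dense in $(1,\infty)$, and were studied
further by Hare and Hichri \cite{HareHichri}.

The proof in \cite{Akiyama}, the only one we know of, maps the orbit $(x_k)$ to
the field of a conjugate nearest to $\beta_n$ and shows that the image is
unbounded. That conjugate tends to $1$, which makes the estimates delicate. They
require Lagrange inversion with explicit remainders, and numerical verification
for $n$ up to $3605$.

Our proof also uses a conjugate outside the unit circle, and the blocks of zeros
in $d_\beta(1-0)$. We make three changes. We use all the blocks at once, by
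summing a geometric series. We take a conjugate $\gamma$ far from $1$, for which
a rough location is enough. Finally, we use only that the digits $1$ are at least
$2n$ apart, although the true distance is at least of order $n\log n$. Since
$\gamma^{2n}=(\gamma+1)^2$, the resulting inequality for $\gamma$ does not
involve $n$. The complete proof, including the irreducibility of $x^n-x-1$, is in
Section 2.

\section{Proof}

We begin with a necessary condition for a Parry number. Its two ingredients are
well known: the spacing of the digits $1$ (see \cite{Akiyama} and
\cite[Section 2]{VG}), and the passage from (\ref{One}) to a conjugate (see
\cite{Parry,Solomyak}).

\begin{lemma}
\label{Gap}
Let $\beta\in(1,2)$ be a Parry number and $g$ a positive integer with
$\beta^{g-1}(\beta-1)\le 1$. Then every conjugate $\gamma$ of $\beta$ satisfies
\begin{equation}
\label{Key}
|\gamma-1|\,(|\gamma|^g-1)\le 1.
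\end{equation}
\end{lemma}

\begin{proof}
The digits are $0$ or $1$, and $c_1=1$. If $c_k=1$, then $x_k\le\beta-1$. For
$1\le j<g$ this gives $\beta x_{k+j-1}\le\beta^j(\beta-1)\le 1$, so $c_{k+j}=0$.
Hence the $j$-th digit $1$ after $c_1$ has index at least $1+jg$.

We may assume $|\gamma|>1$. By eventual periodicity, the sum of $\sum c_kz^{-k}$
on $|z|>1$ is a rational function with rational coefficients. It takes the value
$1$ at $\beta$ by (\ref{One}), hence also at $\gamma$. Therefore
\[
|\gamma-1|=\Bigl|\sum_{k\ge 2}c_k\gamma^{1-k}\Bigr|
\le\sum_{j\ge 1}|\gamma|^{-jg}=\frac1{|\gamma|^g-1}.\qedhere
\]
\end{proof}

The next lemma and its proof are Selmer's \cite{Selmer}. We include the argument
for completeness.

\begin{lemma}
\label{Irred}
For $n\ge 3$, every root of $x^n-x-1$ is a conjugate of $\beta_n$.
\end{lemma}

\begin{proof}
Let $z$ be a root and $r=|z|$. We have $r\ne 1$, because $|z|=|z+1|=1$ would give
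$z^3=1$ and $z^{3n}=(z+1)^3=-1$. From $r^{2n}=r^2+2\Re z+1$ we get
$$
2\Re(z-1/z)=(r^{2n}-r^2-1)(1-r^{-2})>r^{-2}-1.
$$
For a nonconstant monic factor $h\in\Z[x]$ of $x^n-x-1$, let $S(h)$ be the sum of
$z-1/z$ over the roots of $h$. As $h(0)=\pm1$, this sum is an integer, and the
corresponding numbers $r^{-2}$ have product $1$. Their arithmetic mean is thus at
least $1$, so $S(h)\ge 1$. But $S$ is additive on products and $S(x^n-x-1)=1$.
Hence $x^n-x-1$ is irreducible.
\end{proof}

It remains to find a suitable root.

\begin{lemma}
\label{Root}
For $n\ge 4$, some root $\gamma$ of $x^n-x-1$ satisfies
\begin{equation}
\label{Far}
|\gamma-1|\,(|\gamma+1|^2-1)>1.
\end{equation}
\end{lemma}

\begin{proof}
Let $n\ge 5$ and $m=\lfloor (n-1)/4\rfloor$, so that $4m+1\le n\le 8m$. On the
quadrant $D=\{z\in\C \mid \Re z\ge 0,\ \Im z\ge 0\}$ put
$$
\varphi(z)=e^{2\pi i m/n}(1+z)^{1/n},
$$
with the principal branch. Then $|\varphi'(z)|\le 1/n$ and
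$$
\frac{\pi}{4}\le\frac{2\pi m}{n}\le\arg\varphi(z)
\le\frac{(4m+1)\pi}{2n}\le\frac{\pi}{2}.
$$
So $\varphi$ is a contraction of the closed convex set $D$ into itself. Its fixed
point $\gamma$ is a root of $x^n-x-1$ with $\pi/4\le\arg\gamma\le\pi/2$. In
particular $|\gamma|^n=|\gamma+1|>1$. Since $|\gamma|>1$ and
$\Re\gamma\ge 0\ge\Re(\gamma^2)$, both $|\gamma+1|$ and $|\gamma^2-1|$ exceed
$\sqrt2$. Thus
$$
|\gamma-1|\,(|\gamma+1|^2-1)>\frac{|\gamma-1|\,|\gamma+1|^2}{2}
=\frac{|\gamma^2-1|\,|\gamma+1|}{2}>1.
$$

For $n=4$, Descartes' rule of signs shows that there is a non-real root $\gamma$.
With $a=-2\Re\gamma$ and $b=|\gamma|^2$ we have
$$
x^4-x-1=(x^2+ax+b)(x^2-ax-1/b),
$$
whence $b-1/b=a^2$ and $b+1/b=1/a$. So $0<a\le 1/2$ and $b=(a^2+1/a)/2$. Both
functions $(a^2+1/a)/2\pm a$ decrease on $(0,1/2]$, and their values at $1/2$
give
$$
|\gamma+1|^2-1=b-a\ge\frac58,\qquad
|\gamma-1|^2=1+b+a\ge\frac{21}{8}>\Bigl(\frac85\Bigr)^2.
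$$
This proves (\ref{Far}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Write $\beta=\beta_n$, which lies in $(1,2)$. For $n=2$ we have
$\beta(\beta-1)=1$, so $d_\beta(1-0)=(10)^\infty$. For $n=3$ we have
$\beta^4(\beta-1)=\beta(\beta^2-1)=1$, so $d_\beta(1-0)=(10000)^\infty$. For
$n\ge 4$,
$$
\beta^{2n-1}(\beta-1)=\frac{(\beta+1)(\beta^2-1)}{\beta}
<\frac{\beta^4-1}{\beta}\le\frac{\beta^n-1}{\beta}=1.
$$
If $\beta$ were a Parry number, then by Lemmas \ref{Gap} and \ref{Irred} every
root $\gamma$ of $x^n-x-1$ would satisfy (\ref{Key}) with $g=2n$. As
$|\gamma|^{2n}=|\gamma+1|^2$, this contradicts Lemma \ref{Root}.
\end{proof}

\section{A generalization}

Akiyama \cite[Theorem 3.1]{Akiyama} also showed that the root $\alpha_n>1$ of
$x^n-G(x)$ is not a Parry number for large $n$. There $G\in\Z[x]$ has
non-negative coefficients, satisfies $G(1)>1$ and $G(0)\ne0$, and is not a
perfect power. He suggested that a similar result should hold for
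$x^nF(x)-G(x)$. Lemma \ref{Gap} gives one, with a hypothesis only on the values
at $1$.

\begin{theorem}
\label{Gen}
Let $F,G\in\Z[x]$ satisfy $G(1)>F(1)>0$. For all sufficiently large $n$, the
polynomial $x^nF(x)-G(x)$ has a real root greater than $1$, and the least such
root $\alpha_n$ is not a Parry number.
\end{theorem}

The Mahler measure $M(\alpha)$ of an algebraic integer $\alpha$ is the product of
$\max(1,|\gamma|)$ over all its conjugates $\gamma$. In place of the
irreducibility theorem of Schinzel used in \cite{Akiyama}, we use Smyth's theorem
\cite{Smyth}: {\it if an algebraic integer $\alpha>1$ is not conjugate to
$1/\alpha$, then $M(\alpha)\ge\beta_3$.} A related use of the Mahler measure, in
combination with Solomyak's bound, appears in \cite[Section 2]{HareHichri}.

\begin{proof}
The polynomial is negative at $1$. For each small $\varepsilon>0$, it is positive
at $1+\varepsilon$ once $n$ is large. Thus $\alpha_n$ exists for large $n$, and
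$$
\alpha_n\to 1,\qquad \alpha_n^n=G(\alpha_n)/F(\alpha_n)\to G(1)/F(1).
$$
In particular $\alpha_n^{12n-1}(\alpha_n-1)\to 0$.

Suppose that $n$ is large and $\alpha_n$ is a Parry number. Then $\alpha_n$ is an
algebraic integer of degree at most $2n$, and its conjugates $\gamma$ satisfy
(\ref{Key}) with $g=12n$. This forces $|\gamma|\le 2$, and so
$$
|\gamma-1|\max(1,|\gamma|)^{12n}\le 1+|\gamma-1|\le 4.
$$
Multiply over all conjugates. Since $\prod|\gamma-1|$ is a positive integer, we
obtain $M(\alpha_n)^{12n}\le 4^{2n}$, that is,
$$
M(\alpha_n)^3\le 2<1+\beta_3=\beta_3^3.
$$
By Smyth's theorem, $1/\alpha_n$ is a conjugate of $\alpha_n$. Hence
$$
G(1/\alpha_n)/F(1/\alpha_n)=\alpha_n^{-n}<1.
$$
This is impossible for large $n$, because the left side tends to $G(1)/F(1)>1$.
\end{proof}

The case $F=1$ contains the non-Parry assertion of \cite[Theorem 3.1]{Akiyama}.
We do not claim that $\alpha_n$ is a Perron number. That needs a further
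hypothesis, even for the polynomials $G$ described above: for even $n\ge4$, the
Eisenstein polynomial $x^n-2x^2-2$ vanishes at both $\alpha_n$ and $-\alpha_n$.

\end{document}
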